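\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fn}{\mathfrak n}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Homogeneous Strominger space forms of zero curvature]{Homogeneous Hermitian manifolds with vanishing Strominger holomorphic sectional curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all compact homogeneous Hermitian manifolds whose Strominger (or Bismut) connection has zero holomorphic sectional curvature. Their universal covers are the products of a Euclidean space, compact simple Lie groups with bi-invariant metrics, and round odd dimensional spheres, with explicit complex structures. In particular the torsion is always parallel. We also show that regular complex structures on homogeneous spaces of noncompact reductive groups give no further examples.
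\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The curvature tensor of a K\"ahler metric is determined by its holomorphic sectional curvature. This fails for Hermitian metrics, and it is an old problem to describe the compact Hermitian manifolds on which a canonical connection has constant holomorphic sectional curvature. For the Chern connection, it was shown very recently that a nonzero constant forces the metric to be K\"ahler \cite{Nonzero}, while Qin and Tian \cite{QT} found non-flat examples with constant zero in all dimensions $n\geq 7$.

We are concerned here with the Strominger connection $\nabla^s$, also called the Bismut connection. It is characterized by preserving $g$ and $J$ and having a $3$-form as its torsion. Chen and Zheng \cite{CZ1} conjectured that a nonzero constant again forces the metric to be K\"ahler. When the constant is zero one cannot expect flatness, as the standard Hopf manifolds of dimension $n\geq 3$ show. This leaves the problem of \emph{finding all compact Hermitian manifolds with vanishing Strominger holomorphic sectional curvature}.

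The Strominger flat manifolds were classified by Wang, Yang and Zheng \cite{WYZ}. Chen and Zheng solved the problem for surfaces \cite{CZ1}, and studied it for locally conformally K\"ahler metrics \cite{CZ3}, for metrics with parallel torsion \cite{CZ2,CZ4}, and for certain solvable groups \cite{CZ5}. The work closest to ours is \cite{Compact}. There it is proved that a left invariant Hermitian structure on a Lie group with compact Lie algebra is Strominger flat as soon as its Strominger holomorphic sectional curvature is constant.

The purpose of this note is to solve the problem for all compact \emph{homogeneous} Hermitian manifolds, that is, those on which the holomorphic isometries act transitively. This class contains non-flat solutions, so let us first describe the models. Consider an even dimensional Riemannian product
\begin{equation}\label{model}
\R^k\times G_1\times\cdots\times G_p\times S^{2m_1+1}\times\cdots\times S^{2m_q+1},\qquad k,p,q\geq 0,\quad m_j\geq 2,
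\end{equation}
where each $G_i$ is a simply connected compact simple Lie group with a bi-invariant metric, and each $S^{2m_j+1}\subset\C^{m_j+1}$ is a round sphere of any radius. Choose a maximal torus and a system of positive roots for each $G_i$. Let $V$ be the space spanned by the parallel vector fields on $\R^k$, the left invariant fields given by the maximal tori, and the Hopf vector fields of the spheres. Define $J$ as follows:
\begin{enumerate}
\item on $V$, it is any constant orthogonal complex structure;
\item on the root spaces of $G_i$, it is left invariant and the positive root vectors have type $(1,0)$;
\item on the orthogonal complement of the Hopf field of each sphere, it is the standard CR structure.
\end{enumerate}
This is the construction of Samelson \cite{Sam} combined with that of Calabi and Eckmann \cite{CE}, and $J$ is integrable. We will call the resulting Hermitian manifolds \emph{standard}. Each of them has a compact homogeneous quotient, obtained by replacing $\R^k$ with a torus.

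\begin{theorem}\label{main}
Let $(M^n,g)$ be a compact homogeneous Hermitian manifold. Its Strominger holomorphic sectional curvature vanishes identically if and only if its universal cover is holomorphically isometric to a standard Hermitian manifold.
\end{theorem}

The content of the theorem is the ``only if'' part, as the converse is a simple extension of the example of Hopf manifolds. No assumption is made on the torsion, which turns out to be very special:

\begin{corollary}\label{parallel}
A compact homogeneous Hermitian manifold with vanishing Strominger holomorphic sectional curvature has $\nabla^s$-parallel torsion, and is locally symmetric as a Riemannian manifold. It is Strominger flat if and only if it is pluriclosed, and this happens exactly when $q=0$ in \eqref{model}.
\end{corollary}

For small $n$ the list is short.

\begin{corollary}\label{lowd}
Let $(M^n,g)$ be as in Corollary \ref{parallel}, with $2\leq n\leq 4$ and $g$ not K\"ahler. Its universal cover is one of the following:
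\begin{enumerate}
\item when $n=2$, \ $\R\times S^3$;
\item when $n=3$, \ $\R^3\times S^3$, \ $S^3\times S^3$, \ or \ $\R\times S^5$;
\item when $n=4$, \ $\R^5\times S^3$, \ $\R^2\times S^3\times S^3$, \ $SU(3)$, \ $\R^3\times S^5$, \ $S^3\times S^5$, \ or \ $\R\times S^7$.
\end{enumerate}
\end{corollary}

Our proof also applies to noncompact groups. An invariant complex structure on $M=G/K$ is encoded by the subalgebra $\fq\subset\fg^{\C}$ of all elements which project to vectors of type $(1,0)$ at the base point. Extending the terminology of Snow \cite{Snow}, we call the structure \emph{regular} if $\fq$ is normalized by a Cartan subalgebra of $\fg$. This always holds when $\fg$ is a compact Lie algebra.

\begin{theorem}\label{reductive}
Let $G$ be a connected Lie group with reductive Lie algebra $\fg$, acting transitively and almost effectively by holomorphic isometries on a Hermitian manifold $(M^n,g)$. Assume that the complex structure is regular and that the Strominger holomorphic sectional curvature vanishes. Then $\fg$ is compact and the universal cover of $M$ is standard. If the isotropy group is discrete, then $g$ is Strominger flat.
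\end{theorem}

The case of compact $\fg$ and discrete isotropy is contained in \cite{Compact}. In general, an invariant metric need not descend to the base of the Tits fibration (see \cite{Lauret}), and then it is not diagonal in the root space decomposition. We overcome this by a Bochner formula, Lemma \ref{bochner}, which shows that every invariant holomorphic vector field is $\nabla^s$-parallel. After that the problem becomes one about quadratic forms on root systems. We do not treat inhomogeneous metrics, non-reductive groups, or non-regular complex structures.

\section{The torus directions}

Let $(M^n,g)$ be a Hermitian manifold. We extend $g$ bilinearly and write $\langle x,y\rangle=g(x,\overline y)$. Let $\nabla$ be the Chern connection, with torsion $T$ and curvature $R$. Under a local unitary frame $e$, we put
$$ T(e_i,e_k)=\sum_j T^j_{ik}e_j,\qquad \eta_k=\sum_i T^i_{ik},\qquad R_{i\bar jk\bar\ell}=\langle R(e_i,\overline e_j)e_k,e_\ell\rangle . $$
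We will use the Bianchi identity and the divergence formula for a $(1,0)$ vector field $X$:
\begin{equation}\label{standard}
\nabla_{\bar j}T^\ell_{ki}=R_{i\bar jk\bar\ell}-R_{k\bar ji\bar\ell},\qquad \sum_i\nabla_iX^i=\operatorname{div}X+\sum_i\eta_iX^i .
\end{equation}
For $x$ of type $(1,0)$, let $T_x=T(x,\cdot)\in\operatorname{End}(T^{1,0}M)$. On $T^{1,0}M$ the Strominger connection is
\begin{equation}\label{strominger}
\nabla^s_x=\nabla_x-T_x,\qquad \nabla^s_{\overline x}=\nabla_{\overline x}+T_x^{\ast}.
\end{equation}
Denote by $H(v)=\langle R^s(v,\overline v)v,v\rangle$ its unnormalized holomorphic sectional curvature. When $R^s(v,\overline v)$ is expanded by \eqref{strominger}, the terms with derivatives of $T$ do not contribute to $H(v)$, since $T$ is skew-symmetric. The quadratic term is $-[T_v,T_v^{\ast}]$, and $T_vv=0$. This gives the well-known formula (cf. \cite{CZ1})
\begin{equation}\label{H}
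H(v)=R_{v\bar vv\bar v}-\sum_i|f_i(v)|^2,\qquad f_i(v)=\langle T(v,e_i),v\rangle .
\end{equation}
On each tangent space $H$ is a quartic polynomial in $v=\sum v_je_j$. We denote its Laplacian by
$$ Q=\sum_j\frac{\partial^2H}{\partial v_j\,\partial\overline v_j}. $$
The following formula refines the classical one for holomorphic vector fields \cite{KW}.

\begin{lemma}\label{bochner}
Suppose that a group $G$ acts transitively by holomorphic isometries on $(M^n,g)$, and that every $G$-invariant vector field is divergence free. Then any $G$-invariant holomorphic vector field $Z$ satisfies
$$ Q(Z)=-|\nabla^sZ|^2 . $$
\end{lemma}

\begin{proof}
Let $A^j_i=\nabla_iZ^j$, $B^j_i=\sum_kT^j_{ki}Z^k$, and $C_{ik}=\sum_jT^j_{ik}\overline{Z^j}$. By \eqref{strominger},
$$ |\nabla^sZ|^2=|A+B|^2+|C|^2 . $$
Differentiating \eqref{H} twice, we get
\begin{equation}\label{Q}
Q(Z)=\sum_i\big(R_{i\bar iZ\bar Z}+R_{Z\bar Zi\bar i}+R_{i\bar ZZ\bar i}+R_{Z\bar ii\bar Z}\big)-|B|^2-|C|^2-2\re\sum_i\eta_i\overline{f_i(Z)} .
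\end{equation}
Since $Z$ is holomorphic, the Ricci identity and \eqref{standard} give
\begin{equation}\label{dA}
\nabla_{\bar j}A^\ell_i=-R_{i\bar jZ\bar\ell},\qquad \nabla_{\bar j}(A+B)^\ell_i=-R_{Z\bar ji\bar\ell}.
\end{equation}
The functions $\tr A$ and $\tr(A+B)$ are invariant, hence constant. Taking traces in \eqref{dA}, we find that $\sum_iR_{i\bar ZZ\bar i}$ and $\sum_iR_{Z\bar Zi\bar i}$ vanish. So does $\sum_iR_{Z\bar ii\bar Z}$, the conjugate of the first sum.

The function $|Z|^2$ is constant too, so $\sum_\ell A^\ell_i\overline{Z^\ell}=0$. Applying $\nabla_{\bar i}$ and summing over $i$, we obtain
$$ \sum_iR_{i\bar iZ\bar Z}=|A|^2 . $$

Finally consider the invariant vector field $X=(A+B)^{\ast}Z$. As $A^{\ast}Z=0$, its components are $X^i=\overline{f_i(Z)}$. It is divergence free, so by \eqref{standard} and \eqref{dA},
$$ \sum_i\eta_i\overline{f_i(Z)}=\sum_i\nabla_iX^i=\langle A,A+B\rangle-\sum_i\overline{R_{Z\bar ii\bar Z}}=\langle A,A+B\rangle . $$
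Substituting into \eqref{Q}, we arrive at
$$ Q(Z)=|A|^2-|B|^2-|C|^2-2\re\langle A,A+B\rangle=-|A+B|^2-|C|^2 . $$
\end{proof}

From now on, $G$ is a connected Lie group with reductive Lie algebra, acting transitively and almost effectively by holomorphic isometries on $M$. Passing to universal covers, we assume that $G$ and $M=G/K$ are simply connected, so $K$ is connected. The subalgebra $\fq$ satisfies
$$ \fq+\overline{\fq}=\fg^{\C},\qquad \fq\cap\overline{\fq}=\fk^{\C}. $$
The next fact goes back to Wang \cite{Wang} and Tits \cite{Tits}, and we recall the short argument.

\begin{lemma}[\cite{Wang,Tits}]\label{tits}
If $\fg$ is compact, then the complex structure is regular.
\end{lemma}

\begin{proof}
Let $U$ be the adjoint group of $\fg$, and $P$ the normalizer of $\fq$ in $U^{\C}$. Since $\fg+\fq=\fg^{\C}$, the $U$-orbit of the base point of $U^{\C}/P$ is open. It is also compact, so it is all of $U^{\C}/P$. Thus the algebraic subgroup $P$ is parabolic, and $\fq$ is normalized by a Borel subalgebra of $\fg^{\C}$. Any Borel subalgebra contains a Cartan subalgebra of the compact form $\fg$.
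\end{proof}

\begin{lemma}\label{skew}
Let $\ft\subset\fg$ be a Cartan subalgebra normalizing $\fq$. If $H\equiv0$, then $\ft$ acts on $\fg/\fk$ by skew-symmetric endomorphisms, and all roots of $\fg^{\C}$ take imaginary values on $\ft$.
\end{lemma}

\begin{proof}
The invariant vector fields on $M$ are the generators of the flows $xK\mapsto x\exp(t\xi)K$, where $\xi$ lies in the normalizer of $\fk$. The Lie derivative of an invariant tensor along such a field is given by the action $\rho(\xi)$ of $\ad\xi$ on $\fg/\fk$.

The representation $\rho$ is faithful and skew-symmetric on $\fk$. So $-\tr(\rho(x)\rho(y))$ is an inner product on $\fk$, for which $\ad\xi|_{\fk}$ is skew-symmetric. As $\fg$ is unimodular, it follows that $\tr\rho(\xi)=0$. Hence every invariant vector field is divergence free.

Now let $\xi\in\ft$. It normalizes $\fq$ and $\fk$, so its flow preserves $J$, and the $(1,0)$-part $Z$ of its generator is holomorphic. By Lemma \ref{bochner}, $\nabla^sZ=0$. Since the torsion of $\nabla^s$ is a $3$-form, $Z+\overline Z$ is a Killing field, which means that $\rho(\xi)$ is skew-symmetric. Therefore the eigenvalues of $\ad\xi$ are imaginary on both $\fk$ and $\fg/\fk$.
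\end{proof}

\section{The root directions}

Throughout this section, $\ft$ is a Cartan subalgebra which normalizes $\fq$ and satisfies the conclusions of Lemma \ref{skew}. Let $\Delta$ be the root system. We have $\overline{\fg_\alpha}=\fg_{-\alpha}$, so the roots occurring in $\fq$ form a parabolic subset $\Delta_0\sqcup\Delta_+$, where $\Delta_0$ consists of those occurring in $\fk^{\C}$. By \cite[Ch.~VI, \S1.7]{Bou}, there is a system of simple roots such that $\Delta_0$ is generated by some of them, and $\Delta_+$ is the set of positive roots outside $\Delta_0$.

Fix an invariant symmetric form on $\fg$ which is minus the Killing form on $[\fg,\fg]$ and positive definite on the center. Let $\fp$ be the orthogonal complement of $\fk$ under this form, and let $\fa=\ft\cap\fp$. We identify $\fp$ with $\fg/\fk$. Then
$$ \fp^{1,0}=\fa^{1,0}\oplus\fn,\qquad \fn=\bigoplus_{\alpha\in\Delta_+}\fg_\alpha . $$
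The summands are the weight spaces of $\ft$, so they are mutually orthogonal. For elements of $\fg^{\C}$, the symbols $\langle\,,\rangle$ and $|\cdot|$ refer to their images in $\fp^{\C}$.

An invariant connection corresponds to a linear map $\Lambda\colon\fg\to\operatorname{End}(\fp)$ extending the isotropy representation. Its torsion is $\Lambda_xy-\Lambda_yx-[x,y]_{\fp}$, and its curvature is $[\Lambda_x,\Lambda_y]-\Lambda_{[x,y]}$ \cite[Ch.~X]{KN}. For $x,y\in\fp^{1,0}$, write $D_xy=[\overline x,y]^{1,0}$. The Chern connection has $\Lambda_{\overline x}=D_x$ and $\Lambda_x=-D_x^{\ast}$ on $\fp^{1,0}$, so
\begin{equation}\label{torsion}
\langle T(v,x),v\rangle=-\langle x,D_vv\rangle+\langle v,D_xv\rangle-\langle[v,x],v\rangle .
\end{equation}

\begin{lemma}\label{formula}
Let $v\in\fn$, and write $[\overline v,v]=w+u-\overline u$ with $w\in\fk^{\C}+\ft^{\C}$ and $u\in\fn$. Then, for any nonzero root vectors $E_\delta\in\fg_\delta$,
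\begin{equation}\label{Hroot}
H(v)=\langle[w,v],v\rangle-|w|^2+|D_v^{\ast}v|^2-|u|^2-2\re\langle D_uv,v\rangle-\sum_{\delta\in\Delta_+}\frac{|\langle T(v,E_\delta),v\rangle|^2}{|E_\delta|^2}.
\end{equation}
In particular, for $E\in\fg_\alpha$ with $\alpha\in\Delta_+$,
\begin{equation}\label{Hone}
H(E)=\alpha([\overline E,E])\,|E|^2-\big|[\overline E,E]\big|^2 .
\end{equation}
\end{lemma}

\begin{proof}
For $\zeta\in\fa^{1,0}$ we have $D_\zeta=\ad\overline\zeta$, and $-D_\zeta^{\ast}=\ad\zeta$ because $\ft$ acts skew-symmetrically. Thus $\Lambda=\ad$ on $\fk^{\C}+\ft^{\C}$, and
$$ R_{v\bar vv\bar v}=|D_v^{\ast}v|^2-|D_vv|^2+\langle[w,v],v\rangle-2\re\langle D_uv,v\rangle . $$
The image of $w$ in $\fp^{\C}$ is $z-\overline z$ for some $z\in\fa^{1,0}$. So $D_vv=z+u$ and $|w|^2=2|z|^2$. For $x=\zeta$ the last two terms of \eqref{torsion} cancel, leaving $\langle T(v,\zeta),v\rangle=-\langle\zeta,z\rangle$. Hence $\fa^{1,0}$ contributes $|z|^2$ to the sum in \eqref{H}, and \eqref{Hroot} follows.

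When $v=E$, we have $u=0$. The vector $D_E^{\ast}E$ has weight $2\alpha$, so it is zero, and $T(E,E_\delta)$ has weight $\alpha+\delta\neq\alpha$. This gives \eqref{Hone}.
\end{proof}

For the rest of the section, assume that $H\equiv0$.

\begin{lemma}\label{compact}
The Lie algebra $\fg$ is compact.
\end{lemma}

\begin{proof}
Let $0\neq E\in\fg_\alpha$. The real and imaginary parts of $E$ generate $\mathfrak{su}(2)$ or $\mathfrak{sl}(2,\R)$, according as $\alpha([\overline E,E])$ is positive or negative. The second possibility is excluded by \eqref{Hone} if $\alpha\in\Delta_+$. It is also excluded if $\alpha\in\Delta_0$, since $\fk$ has a faithful orthogonal representation. So all roots are compact.
\end{proof}

Let $(\,,)$ be the inner product on the roots given by the Killing form, and choose a Weyl basis \cite[Ch.~III]{Hel}, so that
$$ \overline{E_\alpha}=-E_{-\alpha},\qquad [E_\alpha,E_{-\alpha}]=h_\alpha,\qquad \beta(h_\alpha)=(\alpha,\beta),\qquad [E_\alpha,E_\beta]=N_{\alpha,\beta}E_{\alpha+\beta}. $$
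The constants $N_{\alpha,\beta}$ are real and satisfy
\begin{equation}\label{N}
N_{-\alpha,\alpha+\beta}=N_{\alpha,\beta},\qquad N_{-\alpha,\beta}^2-N_{\alpha,\beta}^2=(\alpha,\beta).
\end{equation}
Put $\lambda_\alpha=|E_\alpha|^2>0$ for $\alpha\in\Delta_+$, and $\Phi(\alpha,\beta)=\langle h_\alpha,h_\beta\rangle$. Then $\Phi$ is a positive semi-definite form on the real span of $\Delta$, with $\Delta_0$ in its kernel. Equation \eqref{Hone} says that
\begin{equation}\label{lambda}
\Phi(\alpha,\alpha)=\lambda_\alpha\,(\alpha,\alpha),\qquad\alpha\in\Delta_+ .
\end{equation}
So $\Phi$ determines every $\lambda_\alpha$, and a root is $\Phi$-null exactly when it lies in $\Delta_0$. Recall that two independent roots are \emph{strongly orthogonal} if neither their sum nor their difference is a root.

\begin{lemma}\label{relations}
The following relations hold.
\begin{enumerate}
\item[(i)] If $\alpha,\beta\in\Delta$ are strongly orthogonal, then $\Phi(\alpha,\beta)=0$.
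\item[(ii)] Let $\alpha$, $\beta$ and $\gamma=\alpha+\beta$ be roots of equal length in $\Delta_+$, with $\beta-\alpha\notin\Delta$. Then
$$ \lambda_\gamma(\lambda_\alpha+\lambda_\beta-2\lambda_\gamma)+(\lambda_\alpha-\lambda_\beta)^2=0 . $$
In particular, $\lambda_\gamma\neq\lambda_\alpha+\lambda_\beta$.
\item[(iii)] Let $\alpha$, $\delta$ and $\beta=\alpha+\delta$ be in $\Delta_+$, with $(\alpha,\alpha)=(\delta,\delta)$ and $\alpha+\beta\notin\Delta$. If either $(\beta,\beta)=(\alpha,\alpha)$ or $\lambda_\alpha=\lambda_\delta$, then $\lambda_\beta\in\{\lambda_\alpha,\ \lambda_\alpha+\lambda_\delta\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i) we may assume that $\alpha,\beta\in\Delta_+$. In all three cases we apply \eqref{Hroot} to $v=E_\alpha+E_\beta$, for which $w=h_\alpha+h_\beta$. By \eqref{lambda}, the first two terms of \eqref{Hroot} add up to
$$ F=(\alpha,\beta)(\lambda_\alpha+\lambda_\beta)-2\Phi(\alpha,\beta). $$
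By considering weights, $D_v^{\ast}v$ vanishes unless $\alpha+\beta$ is a root, and the last three terms of \eqref{Hroot} vanish unless $\beta-\alpha$ is a root. In case (i) we therefore get $F=0$, and $(\alpha,\beta)=0$ gives the claim.

In case (ii), let $N=N_{\alpha,\beta}$. By \eqref{N}, $N^2=-(\alpha,\beta)=\frac12(\alpha,\alpha)$ and $D_vE_\gamma=N(E_\alpha-E_\beta)$. Hence
$$ |D_v^{\ast}v|^2=\frac{N^2(\lambda_\alpha-\lambda_\beta)^2}{\lambda_\gamma}. $$
By \eqref{lambda} we have $\Phi(\alpha,\beta)=N^2(\lambda_\gamma-\lambda_\alpha-\lambda_\beta)$, so $F=N^2(\lambda_\alpha+\lambda_\beta-2\lambda_\gamma)$. The asserted identity is $F+|D_v^{\ast}v|^2=0$. If $\lambda_\gamma=\lambda_\alpha+\lambda_\beta$, it would read $-4\lambda_\alpha\lambda_\beta=0$.

In case (iii), let $N=N_{\alpha,\delta}$. Then $N^2=(\alpha,\beta)=\frac12(\beta,\beta)$, and by \eqref{N} and \eqref{torsion},
$$ u=-NE_\delta,\qquad \langle D_{E_\delta}v,v\rangle=N\lambda_\alpha,\qquad \langle T(v,E_\delta),v\rangle=N(\lambda_\delta+\lambda_\alpha-\lambda_\beta). $$
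No other root contributes to the last sum in \eqref{Hroot}. Thus
$$ F+N^2\Big(2\lambda_\alpha-\lambda_\delta-\frac{(\lambda_\delta+\lambda_\alpha-\lambda_\beta)^2}{\lambda_\delta}\Big)=0 . $$
By \eqref{lambda}, $2\Phi(\alpha,\beta)=(\alpha,\alpha)(\lambda_\alpha-\lambda_\delta)+(\beta,\beta)\lambda_\beta$. Substituting this and dividing by $N^2$, we get
$$ \lambda_\beta-\lambda_\alpha+2\Big(1-\frac{(\alpha,\alpha)}{(\beta,\beta)}\Big)(\lambda_\alpha-\lambda_\delta)=\frac{(\lambda_\beta-\lambda_\alpha)^2}{\lambda_\delta}. $$
Under either hypothesis the left side equals $\lambda_\beta-\lambda_\alpha$. So this difference is $0$ or $\lambda_\delta$.
\end{proof}

These relations are enough to pin down $\Phi$. We use the standard coordinates $\varepsilon_i$ and the standard positive roots for the types $A_m$ and $C_m$.

\begin{lemma}\label{classify}
Let $\Psi$ be an irreducible component of $\Delta$. On the span of $\Psi$, one of the following holds:
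\begin{enumerate}
\item[(a)] $\Phi$ is a positive multiple of $(\,,)$;
\item[(b)] $\Psi$ has type $A_m$ or $C_m$ with $m\geq2$, and $\Phi(x,x)$ is a positive multiple of $(x,\varpi)^2$. Here $\varpi$ is the highest weight of the standard representation $\C^{m+1}$ or $\C^{2m}$, or of its dual.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\fk$ contains no nonzero ideal of $\fg$, we have $\Psi\not\subset\Delta_0$. So $\Phi\neq0$ on $\Psi$, and the highest root of $\Psi$ lies in $\Delta_+$. There is nothing to prove in rank one.

\emph{Types $B_m$ $(m\geq3)$, $D_m$ $(m\geq4)$, $E_6$, $E_7$, $E_8$, $F_4$, $G_2$.} In these types all simple roots but one are orthogonal to the highest root. Hence, for any long root $\beta$, the roots orthogonal to $\beta$ span $\beta^{\perp}$. They are strongly orthogonal to $\beta$, as $\beta$ is long. By Lemma \ref{relations}(i), $\beta$ is an eigenvector of $\Phi$ with respect to $(\,,)$. Non-orthogonal eigenvectors have the same eigenvalue, and in these types the long roots form an irreducible root system of full rank. So (a) holds.

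\emph{Type $C_m$, $m\geq2$.} The roots $2\varepsilon_i$ are strongly orthogonal to each other, so
$$ \Phi(\varepsilon_i,\varepsilon_j)=x_i\,(\varepsilon_i,\varepsilon_j) $$
with $x_i\geq0$ and $x_1>0$. For the roots in $\Delta_+$ we then have $\lambda_{2\varepsilon_i}=x_i$ and $\lambda_{\varepsilon_i\pm\varepsilon_j}=\frac12(x_i+x_j)$.

For $j>1$, apply Lemma \ref{relations}(iii) to $\alpha=\varepsilon_1-\varepsilon_j$ and $\delta=\varepsilon_1+\varepsilon_j$. It gives $x_j\in\{x_1,0\}$. Suppose that $x_i=x_1$ and $x_j=0$ for some $i,j>1$. Then Lemma \ref{relations}(iii) applies to $\alpha=\varepsilon_1-\varepsilon_i$, $\delta=\varepsilon_i+\varepsilon_j$ and $\beta=\varepsilon_1+\varepsilon_j$, and gives $\frac12x_1=\lambda_\beta\geq\lambda_\alpha=x_1$, which is absurd. So $x_2,\ldots,x_m$ are all equal to $x_1$ or all zero. These are the cases (a) and (b).

\emph{Type $A_m$, $m\geq2$.} The indices $1,\ldots,m+1$ are divided into at least two consecutive blocks, with $\varepsilon_i-\varepsilon_j\in\Delta_0$ exactly when $i$ and $j$ lie in the same block.

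Suppose that there are at least three blocks, and take $i<j<\ell$ in different blocks. Let $a$, $d$, $b$ be the values of $\lambda$ at $\varepsilon_i-\varepsilon_j$, $\varepsilon_j-\varepsilon_\ell$, $\varepsilon_i-\varepsilon_\ell$. By Lemma \ref{relations}(iii), $b$ lies in both $\{a,a+d\}$ and $\{d,a+d\}$, while $b\neq a+d$ by (ii). So $a=d=b$, and $\lambda$ is constant on $\Psi\cap\Delta_+$. If some block contained two indices $i\neq i'$, then for $j$ and $\ell$ in two other distinct blocks we would have
$$ 0=\Phi(\varepsilon_i-\varepsilon_j,\,\varepsilon_{i'}-\varepsilon_\ell)=\Phi(\varepsilon_i-\varepsilon_j,\,\varepsilon_i-\varepsilon_\ell)=\tfrac12\Phi(\varepsilon_i-\varepsilon_j,\,\varepsilon_i-\varepsilon_j)>0 . $$
Hence $\Psi\cap\Delta_0=\emptyset$, and (a) follows from \eqref{lambda}.

Suppose that there are two blocks. If one contained $i\neq i'$ and the other $j\neq j'$, then
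$$ 0=\Phi(\varepsilon_i-\varepsilon_j,\,\varepsilon_{i'}-\varepsilon_{j'})=\Phi(\varepsilon_i-\varepsilon_j,\,\varepsilon_i-\varepsilon_j)>0 . $$
So one block is a single index. The kernel of $\Phi$ then contains the hyperplane spanned by $\Psi\cap\Delta_0$, which is $\varpi^{\perp}$, and we are in case (b).
\end{proof}

\section{The standard manifolds and the classification}

We first recognize the metric in case (b) of Lemma \ref{classify}.

\begin{lemma}\label{sphere}
Let $S$ be the unit sphere in the representation with highest weight $\varpi$, written as $SU(m+1)/SU(m)$ or $Sp(m)/Sp(m-1)$ with a highest weight vector $v_0$ as base point. The round metric is invariant under the adjoint action of the maximal torus. It has $\Phi(x,x)=(x,\varpi)^2$, and it satisfies \eqref{lambda} for every root $\alpha$ with $(\alpha,\varpi)>0$. The corresponding root spaces span the $(0,1)$-part of the standard CR structure.
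\end{lemma}

\begin{proof}
An element $X$ of the Lie algebra represents the tangent vector $Xv_0$. The torus acts on $v_0$ by scalars, which gives the invariance. Since $h_\alpha v_0=(\alpha,\varpi)v_0$, we get the formula for $\Phi$.

If $(\alpha,\varpi)>0$, then $E_\alpha v_0=0$. This proves the last assertion, and it also gives
$$ 2\lambda_\alpha=|(E_\alpha-E_{-\alpha})v_0|^2=|E_{-\alpha}v_0|^2=(\alpha,\varpi). $$
For these representations $2(\alpha,\varpi)=(\alpha,\alpha)$ whenever $(\alpha,\varpi)>0$. So $\lambda_\alpha(\alpha,\alpha)=(\alpha,\varpi)^2$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{reductive}}]
By Lemma \ref{skew}, the results of the previous section apply, and $\fg$ is compact by Lemma \ref{compact}. Let $\fg_1,\ldots,\fg_r$ be its simple ideals. Roots of different ideals are strongly orthogonal, so by Lemma \ref{relations}(i) the images of the $\fg_i$ in $\fg/\fk$ are mutually orthogonal. In particular,
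\begin{equation}\label{isotropy}
\fk\cap[\fg,\fg]=\fk_1\oplus\cdots\oplus\fk_r,\qquad\fk_i=\fk\cap\fg_i .
\end{equation}

Let $\fa_0\subset\fa$ be the $g$-orthogonal complement of the image of $[\fg,\fg]$, and let $k=\dim\fa_0$. The invariant vector fields defined by $\fa_0$ are holomorphic Killing fields, by the proof of Lemma \ref{skew}. Their dual $1$-forms vanish on $[\fg,\fg]$, so they are closed. Hence these fields are parallel for the Levi-Civita connection. By the de Rham theorem, $M=\R^k\times M'$, where $M'$ is the orbit of the base point under $G'=[G,G]$. Since $M'$ is simply connected, \eqref{isotropy} shows that it is the Riemannian product of the simply connected homogeneous spaces $M_i$ of the pairs $(\fg_i,\fk_i)$.

The algebra $\fk_i^{\C}$ is spanned by the root spaces of the $\Phi$-null roots of $\fg_i$, together with the kernel of $\Phi$ in the Cartan subalgebra of $\fg_i^{\C}$. In case (a) of Lemma \ref{classify}, we have $\fk_i=0$, and \eqref{lambda} shows that the metric on the group $M_i$ is bi-invariant. In case (b), $\fk_i$ is $\mathfrak{su}(m)$ or $\mathfrak{sp}(m-1)$. By \eqref{lambda} and Lemma \ref{sphere}, $M_i$ is then a round sphere, and the image of $\ft\cap\fg_i$ is its Hopf direction. After composing with a complex conjugation, $J$ is the standard CR structure on the complement of that direction.

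Finally, $J$ restricts to an orthogonal complex structure on $\fa$, which is the sum of $\fa_0$, the Cartan subalgebras of the group factors, and the Hopf directions. So $J$ agrees with a standard complex structure at the base point. Both structures are invariant under the transitive group $\R^k\times G'$, so they agree everywhere.

If $\fk=0$, only case (a) occurs, and $M$ is a Lie group with a bi-invariant metric and a left invariant complex structure. The flat connection for which left invariant fields are parallel preserves $g$ and $J$ and has totally skew-symmetric torsion. It is therefore $\nabla^s$.
\end{proof}

For the converse we use the following results of Friedrich and Ivanov \cite{FI}. A Sasakian manifold with contact form $\vartheta$ has a metric connection with torsion $\vartheta\wedge d\vartheta$, for which the Reeb field, the CR structure and the torsion are parallel. Moreover, for a metric connection with parallel skew-symmetric torsion $\tau$, the curvature tensor is symmetric under the exchange of its two pairs of arguments, and its cyclic sum is a fixed nonzero multiple of $d\tau$.

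\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
The identity component of the group of holomorphic isometries of $M$ is compact and transitive. So the ``only if'' part follows from Lemma \ref{tits} and Theorem \ref{reductive}.

Conversely, consider a standard manifold. On $\R^k$ and on each $G_i$, take the flat connection for which left invariant fields are parallel. On each sphere, take the connection of its Sasakian structure just recalled, which is not affected by the radius. The product of these connections has totally skew-symmetric torsion. It preserves $g$, every field in $V$, and the rest of $J$, so it is $\nabla^s$.

The curvature $R_j$ of the $j$-th sphere vanishes when one of its arguments is the Hopf field, since that field is parallel and $R_j$ is pair symmetric. Therefore
$$ H(v)=\sum_{j=1}^q\langle R_j(v_j,\overline v_j)v_j,v_j\rangle , $$
where $v_j$ is the component of $v$ in the $(1,0)$-part of the CR structure of the $j$-th sphere.

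It remains to see that each summand vanishes, and for this it suffices to consider the standard manifold $\R\times S^{2m+1}=(\R\times SU(m+1))/SU(m)$. There $H(E_\alpha)=0$ by \eqref{Hone} and Lemma \ref{sphere}. The isotropy group acts transitively on the complex lines of the CR structure, so $H$ vanishes on all of them. Hence $H\equiv0$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{parallel}}]
The product \eqref{model} is a symmetric space, and the description of $\nabla^s$ above shows that its torsion $\tau$ is parallel. On a group factor $\tau$ is bi-invariant, hence closed. On a sphere $S^{2m+1}$ with $m\geq2$, the form $d\tau$ is a nonzero multiple of $d\vartheta\wedge d\vartheta\neq0$. So $g$ is pluriclosed, that is, $d\tau=0$, exactly when $q=0$. In that case $\nabla^s$ is flat. Conversely, flatness implies $d\tau=0$ by the formula for the cyclic sum of the curvature.
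\end{proof}

Corollary \ref{lowd} is obtained by listing the products \eqref{model} of real dimension $4$, $6$ and $8$.

\end{document}
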